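\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools,stmaryrd,enumitem}
\let\parr\bindnasrepma
\setlist{nosep}

\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{corollary}[definition]{Corollary}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}_3}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\QC}{\mathbb{QC}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\ket}[1]{\lvert #1\rangle}
\newcommand{\bra}[1]{\langle #1\rvert}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tot}{tot}
\DeclareMathOperator{\src}{src}
\DeclareMathOperator{\OF}{OF}
\DeclareMathOperator{\Dec}{Dec}
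\newcommand{\Tree}{\mathsf{Tree}}
\newcommand{\Cube}{\mathsf{Cube}}

\title{Device-Independent Certification of\\
Every Causally Nonseparable Quantum Process}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the causal class of a higher-order quantum process is
determined by classical statistics and no-signalling. Every causally
nonseparable process, with any number of parties and any finite
dimensions, violates a linear inequality that follows from definite
causal order and the spacelike separation of three additional
observers. The inequality assumes nothing about the devices and does
not assume quantum theory. Conversely, no causally separable process
violates such an inequality.

The result is quantitative. Along one fixed sequence of experiments,
the largest fraction of runs that admits a definite order converges to
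the largest weight of a causally separable part of the process. The
same theorem characterizes fixed-order circuits and circuits with
quantum control of causal order. For a unitary process that has no
fixed order, the fraction converges to zero.

One step of the proof is a single instrument per party that certifies
every nonseparable process from trusted quantum inputs. This refutes a
conjecture of Dourdent, Abbott, Brunner, \v{S}upi\'c, and Branciard.
\end{abstract}

\section{Introduction}
\label{sec:intro}

A higher-order quantum process takes operations as its arguments. It
may call them in a fixed order~\cite{CDP09}, in an order chosen
classically during the run, or, as the quantum switch
does~\cite{CDPV13}, in a superposition of orders. Process
matrices~\cite{OCB12} describe all these cases and more. Those that
admit no definite order, even a random and adaptive one, are called
\emph{causally nonseparable}. Abramsky and Jagadeesan~\cite{AJ26} give
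a calculus of reversible higher-order programs that contains the
switch. They show that each of its programs is unitary when read as a
matrix between its incoming and outgoing boundary ports.

Nonseparability is a property of such a matrix, whereas an
experimenter at the boundary records only settings and outcomes. The
original link between the two is the violation of a causal
inequality~\cite{OCB12}. That link is incomplete: the switch violates
no causal inequality~\cite{ABC15,OG16}, and neither does any circuit
with quantum control of order~\cite{WDAB21,PS21}. Van der Lugt,
Barrett, and Chiribella~\cite{LBC23} repaired this for the switch by
adding a spacelike separated observer. Their argument uses the control
qubit of the switch, which is correlated with the order and can also
take part in a Bell test. A general process has no control system,
and it may be very noisy. We therefore ask:
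\emph{Does every causally nonseparable process produce statistics that
no theory with a definite causal order and no superluminal signalling
can explain?}

The answer is yes. We describe a hypothesis about order by a
\emph{schedule} \(G\), a finite graph whose paths are the permitted
orders (Section~\ref{sec:flows}). A process \(W\) has an \emph{ordered
fraction} \(\OF_G(W)\), the largest weight of a \(G\)-circuit lying
below \(W\). A table of probabilities \(p\) has an ordered fraction
\(\OF_G(p)\), defined by nonnegativity and no-signalling constraints
alone. For the schedule of all adaptive orders, \(\OF_G(W)=1\) says
that \(W\) is causally separable, and \(\OF_G(p)=1\) says that \(p\)
has a hidden definite order.

Every experiment on \(W\) gives a table with
\(\OF_G(p)\geq\OF_G(W)\). We construct a sequence of finite
experiments with three spacelike observers, depending only on the
dimensions of the parties, whose tables \(p_{W,m}\) satisfy
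\[
 \lim_{m\to\infty}\OF_G(p_{W,m})=\OF_G(W)
 \qquad\text{for every \(W\) and every \(G\)}
\]
(Theorem~\ref{thm:main}). In particular, every causally nonseparable
process violates a theory-independent inequality
(Corollary~\ref{cor:separable}). A unitary process either has a fixed
order or has an ordered fraction tending to zero
(Section~\ref{sec:unitary}). This last statement applies to
essentially unitary morphisms at every type.

\subsection{Related Work}

\noindent\emph{Causal classes of processes.}
Causal separability was defined for two parties in~\cite{OCB12} and in
general in~\cite{OG16,WAB19}. Wechs, Dourdent, Abbott, and
Branciard~\cite{WDAB21} characterized circuits with classical and with
quantum control of order by semidefinite conditions. Our
\(G\)-circuits are those conditions written on an arbitrary graph.
Causal separability was recently shown to coincide with classical
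control~\cite{WAB26,WP26}. We use that theorem only to identify one of
our classes.

\noindent\emph{Theory-independent certification.}
Besides controlled circuits, some bipartite nonseparable processes
also satisfy all causal inequalities~\cite{FAB16}. Tests with
spacelike separated parties were given for the switch and for related
arrangements of switches in~\cite{LBC23,GP23}. Van der Lugt and
Ormrod~\cite{LO24} showed that for the switch the fraction of runs
with a definite order can be made arbitrarily small. Our ordered
fraction of a table is a version of the causally separable fraction of
Gogioso and Pinzani~\cite{GP23}, itself modelled on the contextual
fraction~\cite{ABM17}. To our knowledge no test of this kind was known
for all nonseparable processes, even with two parties.

\noindent\emph{Certification within quantum theory.}
Following Buscemi's theorem for entanglement~\cite{Bus12}, Dourdent et
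al.~\cite{DABSB22} certified many processes using trusted quantum
inputs. They covered all bipartite nonseparable processes under an
additional assumption on the internal structure of the instruments,
and conjectured that without it some processes cannot be certified;
see also~\cite[Section~2]{DASB24}. Corollary~\ref{cor:inputs} refutes
this conjecture. The trusted inputs can be replaced by self-testing in
a quantum network~\cite{DASB24}, and supermaps can themselves be
self-tested up to local embeddings~\cite{BBABS26}. These methods
assume that the devices are quantum.

\noindent\emph{The present approach.}
The idea of splitting one system among several mutually
non-signalling receivers comes from the broadcast Bell scenario of
Bowles, Hirsch, and Cavalcanti~\cite{BHC21}. Sekatski and
Pauwels~\cite{SP25} showed that this scenario reveals every entangled
state when the receivers are assumed quantum. We split a system with
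the three-qutrit secret-sharing code of Cleve, Gottesman, and
Lo~\cite{CGL99} and derive an approximate finite form of Gleason's
theorem~\cite{Gle57}. The argument passes through operators that are
nonnegative on stabilizer states, which are familiar
from~\cite{ZOR20}. Our instrument measures a flag register in a
conjugate basis, as the coherent teleportation of~\cite{WAB26} does.
Here all its outcomes are kept and averaged.

\noindent\emph{Structure of the paper.}
Section~\ref{sec:informal} explains the argument for two parties.
Section~\ref{sec:flows} defines schedules, circuits, and models.
Section~\ref{sec:readout} recovers a circuit from an operator-valued
model, and Section~\ref{sec:gleason} recovers operators from
no-signalling boxes. Section~\ref{sec:main} proves the certification
theorem. Section~\ref{sec:unitary} treats unitary processes.

\section{Certification, informally}
\label{sec:informal}

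Take two laboratories connected by a process \(W\). Each also receives
an ancilla, and the ancillas are entangled with systems held by three
distant observers. Suppose that in every run one laboratory acts
first. The observed probabilities then split as
\[
 p=p_{12}+p_{21},
\]
where in \(p_{12}\) the second laboratory signals to nobody, the first
signals at most to the second, and no observer signals to anybody. The
term \(p_{21}\) is symmetric. We want to deduce a splitting
\(W=W_{12}+W_{21}\) into two ordered processes. There are two
obstacles.

First, \(p_{12}\) is only a table of nonnegative numbers. It need not
come from any operator. We give the observers three shares of one
encoded system, so that a logical stabilizer observable can be
evaluated by any two of them. The measurement context can then be
changed one observer at a time, and no-signalling makes the logical
probabilities independent of the context. This produces a Hermitian
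operator. A second layer of encoding forces it to be almost positive.

Second, the operators so obtained act on the ancillas, and depend on
the outcomes of the laboratories. Each pair of outcomes gives its own
splitting of \(W\), and none of these need be ordered, because
no-signalling constrains only sums over outcomes. We use an instrument
for which certain ancilla states act as programs for channels. When a
program is loaded, every outcome has the same probability and
implements the same channel. The constraint on the sum then applies to
the \emph{average} of the splittings, and says that this average is
ordered.

An experiment thus passes from circuits to operators and from
operators to probabilities. The proof constructs a linear map back for
each passage:
\[
 \text{no-signalling models}
 \xrightarrow{\ \ \Dec\ \ }
 \text{operator models}
 \xrightarrow{\ \ \cR\ \ }
 \text{circuits}.
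\]
Neither map depends on which orders are permitted.

\section{Processes, Schedules, and Flows}
\label{sec:flows}

Hilbert spaces are finite-dimensional and have fixed bases, and
\(\cB(H)\) is the algebra of operators on \(H\). Sets of settings and
outcomes are finite. There are \(N\) \emph{laboratories}, indexed by
\([N]=\{1,\dots,N\}\), each acting once. Laboratory \(k\) has an input
space \(I_k\) and an output space \(O_k\), and
\(L_k:=I_k\otimes O_k\). A subscript \(K\subseteq[N]\) denotes a
tensor product or a tuple over \(K\). A global past is a laboratory
with \(I_k=\CC\), and a global future is one with \(O_k=\CC\).

\subsection{Processes and experiments}

A \emph{channel} for laboratory \(k\) is an operator \(C\geq0\) on
\(L_k\) with \(\Tr_{O_k}C=\one\). A \emph{process}~\cite{OCB12} is an
operator \(W\geq0\) on \(L_{[N]}\) such that
\(\Tr[W(C_1\otimes\dots\otimes C_N)]=1\) for all channels \(C_k\).
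Taking \(C_k=\one/\dim O_k\) gives \(\Tr W=\dim O_{[N]}\), so the
processes form a compact set.

An instrument with ancilla \(A_k\) is a family of operators
\(M_a\geq0\) on \(A_k\otimes L_k\) with
\(\sum_a\Tr_{O_k}M_a=\one\). We present it through the maps
\(\Theta_a(X):=(\Tr_{L_k}[(\one\otimes X)M_a])^{\mathsf T}\). By
Choi's theorem, instruments are exactly the families of completely
positive maps \(\Theta_a:\cB(L_k)\to\cB(A_k)\) such that
\begin{equation}
 \label{eq:instrument}
 \sum_a\Theta_a(X\otimes\one_{O_k})=\Tr(X)\,\one_{A_k}
 \qquad(X\in\cB(I_k)).
\end{equation}

An \emph{experiment} assigns an instrument \(\Theta^k_{a_k|x_k}\) to
each setting \(x_k\) of laboratory \(k\). It also has finitely many
\emph{observers}, with a POVM \(P^s_{b_s|y_s}\) for each setting
\(y_s\) of observer \(s\), and a joint state \(\rho\) of
\(A:=A_{[N]}\) and the observers' systems. On a process \(W\) it
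produces the \emph{distributed measurement} and the \emph{table}
\begin{equation}
 \label{eq:born}
 E_W(a|x):=\Bigl(\bigotimes_k\Theta^k_{a_k|x_k}\Bigr)(W),
 \qquad
 p_W(a,b|x,y):=
 \Tr\Bigl[\rho\Bigl(E_W(a|x)^{\mathsf T}\otimes
 \bigotimes_sP^s_{b_s|y_s}\Bigr)\Bigr].
\end{equation}
This is the usual generalized Born rule. We have
\(\sum_aE_W(a|x)=\one_A\), because a product state of the ancillas
turns the summed instruments into channels.

\subsection{Schedules and circuits}

\begin{definition}[Schedule]
A \emph{schedule} \(G\) is a finite directed graph with a root from
which every vertex is reachable, and a label \(K(v)\subseteq[N]\) on
each vertex. The root has label \(\varnothing\), and the sinks are
exactly the vertices labelled \([N]\). Each edge \(e:v\to v'\) adds one
laboratory: \(K(v')=K(v)\sqcup\{k_e\}\).
\end{definition}

For such an edge put \(J_e:=K(v)\) and \(K_e:=K(v')\). An edge is
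\emph{initial} if \(J_e=\varnothing\) and \emph{final} if
\(K_e=[N]\). A vertex is \emph{inner} if it is neither the root nor a
sink.

\begin{definition}[Circuit]
\label{def:circuit}
A \emph{\(G\)-circuit} is a family of operators \(X_e\geq0\) on
\(L_{J_e}\otimes I_{k_e}\) such that, at each inner vertex \(v\),
\begin{equation}
 \label{eq:circuit}
 \sum_{e\text{ out of }v}\Tr_{I_{k_e}}X_e
 =\sum_{e\text{ into }v}X_e\otimes\one_{O_{k_e}}.
\end{equation}
Its \emph{weight} is \(\sum_{e\text{ initial}}\Tr X_e\), and its
\emph{total} is
\(\tot X:=\sum_{e\text{ final}}X_e\otimes\one_{O_{k_e}}\).
The \emph{ordered fraction} \(\OF_G(W)\) is the largest weight of a
\(G\)-circuit with \(\tot X\leq W\). A \emph{\(G\)-process} is a
process equal to the total of a \(G\)-circuit.
\end{definition}

The numbers \(\Tr X_e/\dim O_{J_e}\) are conserved at inner vertices.
For a circuit of weight \(\lambda\) they are therefore at most
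\(\lambda\), and \(\Tr\tot X=\lambda\dim O_{[N]}\). Hence the maximum
is attained, \(\OF_G(W)\leq1\), and equality holds exactly for
\(G\)-processes. Three schedules give the standard classes.

\paragraph*{Fixed order.}
If \(G\) is a path, \eqref{eq:circuit} is the normalization of a
quantum comb~\cite{CDP09}.

\paragraph*{Classical control.}
Let \(\Tree\) have as vertices all lists \((k_1,\dots,k_j)\) of
distinct laboratories, each edge appending one entry. By
\cite[Section~III]{WAB26}, and independently~\cite{WP26}, a process is
causally separable if and only if \(W=\sum_\sigma W_\sigma\), where
\(\sigma\) ranges over the total orders, \(W_\sigma\geq0\), and for
each nonempty list \((k_1,\dots,k_j)\) with underlying set \(K\),
\begin{equation}
 \label{eq:separable}
 \frac{1}{\dim O_{[N]\setminus K}}
 \Tr_{L_{[N]\setminus K}}
 \sum_{\sigma\text{ extending }(k_1,\dots,k_j)}W_\sigma
 =X_{(k_1,\dots,k_j)}\otimes\one_{O_{k_j}}
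\end{equation}
for some operator \(X_{(k_1,\dots,k_j)}\). These operators satisfy
\eqref{eq:circuit}. Conversely, \eqref{eq:circuit} gives
\eqref{eq:separable} by induction from the leaves. Thus the
\(\Tree\)-processes are the causally separable processes.

\paragraph*{Quantum control.}
Let \(\Cube\) have one vertex for each subset of \([N]\), and all edges
that add one element. Then \eqref{eq:circuit} is the characterization
in~\cite{WDAB21} of quantum circuits with quantum control of causal
order (QC-QCs). If there is a global past or future, one keeps only the
paths that put it first or last, respectively.

\subsection{Flows and models}

Fix the settings and outcomes of the laboratories. Let \(\mathcal K\)
be a convex cone, and write \(u\leq v\) when \(v-u\in\mathcal K\).

\begin{definition}[Flow]
A \emph{\(G\)-flow} in \(\mathcal K\) is a family
\(f_e(a_{K_e}|x_{K_e})\in\mathcal K\) such that
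\begin{enumerate}[label=\textup{(F\arabic*)}]
\item \(f_e^-:=\sum_{a_{k_e}}f_e\) does not depend on \(x_{k_e}\);
\item \(\sum_{e\text{ out of }v}f_e^-=\sum_{e\text{ into }v}f_e\) at
each inner vertex \(v\).
\end{enumerate}
Put \(\src f:=\sum_{e\text{ initial}}f_e^-\) and
\(\tot f(a|x):=\sum_{e\text{ final}}f_e(a|x)\).
\end{definition}

\begin{lemma}[Domination]
\label{lem:domination}
For every flow, every \(x\), and every edge \(e\),
\[
 \sum_a\tot f(a|x)=\src f,
 \qquad
 f_e(a_{K_e}|x_{K_e})\leq\sum_{a_{[N]\setminus K_e}}\tot f(a|x).
\]
\end{lemma}

\begin{proof}
Fix \(x\), a set \(K\), and outcomes \(a_K\). For each edge \(e'\) with
\(K_{e'}\supseteq K\), let \(g_{e'}\) be the sum of \(f_{e'}\) over the
outcomes in \(K_{e'}\setminus K\). By (F2), \(g\) is conserved at every
inner vertex whose label contains \(K\). Add these conservation laws.
For \(K=\varnothing\) the result is the first identity. For \(K=K_e\)
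it says that the sum of \(g\) over the final edges equals its sum over
the edges with \(K_{e'}\supseteq K\) and \(J_{e'}\not\supseteq K\). One
of these is \(e\).
\end{proof}

A \emph{box} is a function \(q(b|y)\geq0\) of the observers' outcomes
and settings such that \(\sum_{b_s}q(b|y)\) does not depend on \(y_s\),
for each \(s\). Its \emph{mass} \(|q|:=\sum_bq(b|y)\) does not depend
on \(y\). Boxes form a cone, ordered pointwise. We regard a table \(p\)
as the family of boxes \(p(a|x):=p(a,\cdot\,|x,\cdot)\).

\begin{definition}[Models]
\label{def:model}
A \emph{\(G\)-model} is a \(G\)-flow \(f\) of boxes. Its weight is
\(|\src f|\). The \emph{ordered fraction} \(\OF_G(p)\) is the largest
weight of a \(G\)-model with \(\tot f\leq p\).

An \emph{operator \(G\)-model} is a \(G\)-flow \(F\) of positive
semidefinite operators on \(A\). Its weight is \(\Tr(\src F)/\dim A\).
\end{definition}

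By Lemma~\ref{lem:domination}, \(\OF_G(p)\) is the value of a bounded
linear program. It is at most \(1\), with equality exactly when
\(p=\tot f\) for some model. These tables form a polytope. We call a
linear inequality valid on that polytope a \emph{\(G\)-inequality}.

The \(\Tree\)-inequalities follow from a hypothesis that does not
mention quantum theory. Suppose the laboratories act in some order
\(\sigma\) in each run, with a joint distribution
\(\Pr(\sigma,a,b|x,y)\), and assume:
\begin{enumerate}[label=\textup{(\alph*)}]
\item the probability that \(\sigma\) begins with
\((k_1,\dots,k_j)\), jointly with the outcomes
\(a_{k_1},\dots,a_{k_{j-1}}\) and \(b\), depends on no laboratory
settings other than \(x_{k_1},\dots,x_{k_{j-1}}\);
\item \(\sum_{b_s}\Pr(\sigma,a,b|x,y)\) does not depend on \(y_s\).
\end{enumerate}
Thus a setting influences neither the past nor a spacelike separated
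region. The order may be random, may depend on earlier settings and
outcomes, and may be correlated with \(b\). Let \(f_e\) be the
probability of the prefix ending with \(e\), jointly with \(a_{K_e}\)
and \(b\). Then \(f\) is a \(\Tree\)-model with total \(p\). With one
observer, and two laboratories followed by a third, this hypothesis
defines the polytope of~\cite{LBC23}.

A \(\Cube\)-model asks for less. It assigns no-signalling probabilities
only to the events ``the laboratories in \(K\) have acted and \(k\) is
next'', and not to complete orders.

\begin{proposition}[Soundness]
\label{prop:sound}
In every experiment, with any number of observers,
\(\OF_G(p_W)\geq\OF_G(W)\).
\end{proposition}

\begin{proof}
Let \(X\) be a circuit of weight \(\lambda\) with \(\tot X\leq W\), and
set
\[
 F_e:=\Bigl(\bigotimes_{k\in K_e}\Theta^k_{a_k|x_k}\Bigr)
 (X_e\otimes\one_{O_{k_e}})\otimes\one_{A_{[N]\setminus K_e}}.
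\]
By \eqref{eq:instrument},
\(F_e^-=(\bigotimes_{k\in J_e}\Theta^k_{a_k|x_k})(\Tr_{I_{k_e}}X_e)
\otimes\one\). This gives (F1), and \eqref{eq:circuit} gives (F2).
Moreover \(\src F=\lambda\one\), and \(\tot F\leq E_W\) by complete
positivity. The second formula of \eqref{eq:born} is a linear map that
takes positive operators on \(A\) to boxes and takes \(\one\) to a box
of mass one. Applying it to \(F\) gives the required model.
\end{proof}

\section{Programmable Instruments and the Read-Out Map}
\label{sec:readout}

This section fixes an ancilla and three instruments for each
laboratory. For this choice, every operator model below \(E_W\) yields
a circuit of the same weight below \(W\).

\subsection{One laboratory}

We drop the index \(k\). Choose channels \(C_j\), \(j\in\ZZ_\mu\),
whose real linear span contains every channel. Put \(\nu:=\dim L\) and
write
\[
 C_j=\sum_{t\in\ZZ_\nu}\ket{\kappa_{j,t}}\bra{\kappa_{j,t}},
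 \qquad\kappa_{j,t}\in L,
\]
allowing zero vectors. The ancilla \(A\) has basis \(\ket{j,t}\),
indexed by the group \(\ZZ_\mu\times\ZZ_\nu\) of order \(r:=\mu\nu\).

\begin{definition}[The programmable instrument]
\label{def:programmable}
An outcome is a pair \(a=(i,\theta)\), where \(i\in\ZZ_\nu\) and
\(\theta\) is a character of \(\ZZ_\mu\times\ZZ_\nu\). Define
\(T_a:A\to L\) and \(\Theta_{a|\star}\) by
\[
 T_{(i,\theta)}\ket{j,t}:=r^{-1/2}\,\theta(j,t)\,\ket{\kappa_{j,t+i}},
 \qquad
 \Theta_{a|\star}(X):=T_a^\dagger XT_a .
\]
\end{definition}

In \(\sum_aT_a^\dagger(X\otimes\one)T_a\), the sum over \(\theta\)
removes the off-diagonal entries. The sum over \(i\) makes the diagonal
entry at \((j,t)\) equal to \(\Tr[(X\otimes\one)C_j]=\Tr X\). So
\eqref{eq:instrument} holds.

Let \(\Pi_j:=\sum_t\ket{j,t}\bra{j,t}\). The defining feature of the
instrument is that
\begin{equation}
 \label{eq:program}
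 T_a\Pi_jT_a^\dagger=C_j/r
 \qquad\text{for every outcome \(a\) and every \(j\).}
\end{equation}
The span of the \(C_j\) contains the invertible channel
\(\one/\dim O\), so the vectors \(\kappa_{j,t}\) span \(L\). Hence each
\(T_a\) is surjective. Fix \(S_a:L\to A\) with \(T_aS_a=\one\).

\begin{definition}[Read-out]
Let \(H\) be any Hilbert space. For a family \(F=(F(a))_a\) of
operators on \(A\otimes H\), indexed by the \(\nu r\) outcomes, put
\[
 \cR(F):=\frac1{\nu r}\sum_aS_a^\dagger F(a)S_a
 \ \in\cB(L\otimes H).
\]
The family is \emph{admissible} if each \(F(a)\) has the form
\(T_a^\dagger Y_aT_a\). Identities on \(H\) are suppressed.
\end{definition}

The map \(\cR\) is linear and preserves positivity. For an admissible
family it is the average of the \(Y_a\). In particular it sends
\((T_a^\dagger YT_a)_a\) to \(Y\).

\begin{lemma}[Read-out of a last party]
\label{lem:readout}
If \(F\) is admissible and \(\sum_aF(a)=\one_A\otimes B\), then
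\(\cR(F)=X\otimes\one_O\) for an operator \(X\) on \(I\otimes H\) with
\(\Tr_IX=B\).
\end{lemma}

\begin{proof}
By \eqref{eq:program}, for each \(j\),
\[
 \nu B=\sum_a\Tr_A[F(a)\Pi_j]
 =\frac1r\sum_a\Tr_L[Y_aC_j]
 =\nu\Tr_L[\cR(F)C_j].
\]
Let \(Z\) be Hermitian on \(L\) with \(\Tr_OZ=0\). For small
\(\epsilon\), the operator \(\one/\dim O+\epsilon Z\) is a channel, so
\(Z=\sum_jz_jC_j\) with real \(z_j\). Applying \(\Tr_O\) gives
\(\sum_jz_j=0\). Hence \(\Tr_L[\cR(F)Z]=0\). Such \(Z\) span the
annihilator of \(\cB(I)\otimes\one_O\) under the trace pairing, so
\(\cR(F)=X\otimes\one_O\). Finally,
\(B=\Tr_L[(X\otimes\one_O)C_j]=\Tr_IX\).
\end{proof}

\subsection{Trusted quantum inputs}

Give every laboratory its programmable instrument. Write \(\cR_K\) for
the composite of the read-out maps of the laboratories in \(K\); each
acts on its own tensor factor and sums its own outcome. Call an
operator model \emph{sealed} if every \(F_e^-\) is of the form
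\(\one_{A_{k_e}}\otimes B\). If the ancillas are viewed as quantum
inputs, this says that the input of laboratory \(k_e\) does not affect
what happened before it acts.

\begin{theorem}[Recovery of circuits]
\label{thm:lift}
Let \(F\) be a sealed operator \(G\)-model of weight \(\lambda\) for
the single setting \(\star\), with \(\tot F(a)\leq E_W(a|\star)\) for
all \(a\). Then \(\OF_G(W)\geq\lambda\).
\end{theorem}

\begin{proof}
Fix an edge \(e\) and put \(k:=k_e\). By
Lemma~\ref{lem:domination}, the positive operator \(F_e(a_{K_e})\) is
dominated by an operator of the form \(T_{a_k}^\dagger YT_{a_k}\),
where \(T_{a_k}\) acts on the factor \(A_k\). It therefore annihilates
the range of \(\one-S_{a_k}T_{a_k}\). Being Hermitian, it satisfies
\[
 F_e=T_{a_k}^\dagger\bigl(S_{a_k}^\dagger F_eS_{a_k}\bigr)T_{a_k}.
\]
So \(F_e\) is admissible at \(k\). Linear operations on the other
factors and the other outcomes preserve this property.

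Let \(\bar F_e\) be the normalized partial trace of \(F_e\) onto
\(A_{K_e}\), and let \(B_e\) be that of \(F_e^-\) onto \(A_{J_e}\).
Sealing and (F2) give
\begin{equation}
 \label{eq:reduced}
 \sum_{a_k}\bar F_e=\one_{A_k}\otimes B_e,
 \qquad
 \sum_{e\text{ out of }v}B_e=\sum_{e\text{ into }v}\bar F_e .
\end{equation}
Apply \(\cR_{J_e}\) to the first identity, and then
Lemma~\ref{lem:readout} at \(k\). We obtain an operator \(X_e\) with
\[
 \cR_{K_e}(\bar F_e)=X_e\otimes\one_{O_k},
 \qquad
 \Tr_{I_k}X_e=\cR_{J_e}(B_e).
\]
It is positive because read-out preserves positivity. Applying
\(\cR_{K(v)}\) to the second identity of \eqref{eq:reduced} gives
\eqref{eq:circuit}. The weight of \(X\) is
\(\sum_{e\text{ initial}}B_e=\lambda\), and
\[
 \tot X=\cR_{[N]}(\tot F)\leq\cR_{[N]}\bigl(E_W(\cdot\,|\star)\bigr)=W.
 \qedhere
\]
\end{proof}

Dourdent et al.~\cite{DABSB22} call a bipartite distributed measurement
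\emph{causally separable} if it is a convex combination of POVMs
\(E^{12}\) and \(E^{21}\) with
\[
 \sum_{a_2}E^{12}(a_1,a_2)=E'(a_1)\otimes\one,
 \qquad
 \sum_{a_1}E^{21}(a_1,a_2)=\one\otimes E''(a_2).
\]
A process is certifiable with trusted quantum inputs if it induces a
distributed measurement that is not of this form. Such a decomposition
is a sealed operator \(\Tree\)-model of weight one.
Theorem~\ref{thm:lift} therefore answers their question.

\begin{corollary}[Quantum inputs suffice]
\label{cor:inputs}
For every causally nonseparable bipartite process \(W\), the
distributed measurement \(E_W(\cdot\,|\star)\) is causally
nonseparable. For any \(N\) and \(G\), it is the total of a sealed
operator \(G\)-model if and only if \(W\) is a \(G\)-process.
\end{corollary}

The ``if'' direction holds because the operator model in the proof of
Proposition~\ref{prop:sound} is sealed.

\subsection{Two test settings}

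A general operator model need not be sealed, since (F1) concerns only
classical settings. We enforce sealing with two more settings for each
laboratory. In setting \(0\) let \((u_a)\) be the basis \(\ket{j,t}\)
of \(A_k\), and in setting \(1\) let it be the Fourier basis of
\(\ZZ_\mu\times\ZZ_\nu\). In both cases put
\[
 \Theta_{a|x}(X):=\Tr[XC_0]\,\ket{u_a}\bra{u_a}.
\]
The laboratory measures its ancilla and applies a fixed channel. From
now on \(E_W\) refers to the three settings \(\star,0,1\).

\begin{proposition}[Completeness for operator models]
\label{prop:operator}
If an operator \(G\)-model \(F\) of weight \(\lambda\) satisfies
\(\tot F\leq E_W\), then \(\OF_G(W)\geq\lambda\).
\end{proposition}

\begin{proof}
Fix \(e\), put \(k:=k_e\), and take \(x_k\in\{0,1\}\). By
Lemma~\ref{lem:domination}, \(F_e\) is dominated by an operator of the
form \(\ket{u_{a_k}}\bra{u_{a_k}}\otimes Y\), so it has this form too.
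By (F1), the single operator \(F_e^-\) is then block diagonal in both
bases of \(A_k\). Being block diagonal in the Fourier basis, it commutes
with all translations of \(\ZZ_\mu\times\ZZ_\nu\). Its blocks in the
standard basis are therefore equal. Thus \(F\) is sealed. Restrict it
to the settings \(\star\) and apply Theorem~\ref{thm:lift}.
\end{proof}

\section{Three Observers and a Finite Gleason Theorem}
\label{sec:gleason}

Fix a dimension \(d\) and a positive multiple \(m\) of \(3\). We encode
\(\CC^d\) among three observers so that any box with the same
impossible events as the quantum boxes decodes to an almost positive
operator.

\subsection{The encoding}

Put \(n:=dm\) and \(\omega:=e^{2\pi\mathrm i/3}\), and let \(H\) have
orthonormal basis \(\ket z\), \(z\in\FF^n\). For
\(w=(u,v)\in\FF^n\times\FF^n\), the Weyl operator is
\[
 D(w)\ket z:=\omega^{v\cdot(z+2u)}\ket{z+u}.
\]
Direct calculation gives
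\[
 D(w)D(w')=\omega^{2(v\cdot u'-v'\cdot u)}D(w+w'),
 \qquad
 \Tr[D(w)^\dagger D(w')]=3^n\delta_{w,w'} .
\]
A \emph{Lagrangian} is an \(n\)-dimensional subspace \(\Lambda\) on
which the form \(v\cdot u'-v'\cdot u\) vanishes. Every \(w\) lies in a
Lagrangian. On a Lagrangian \(D\) is a representation, and the
operators
\[
 P_{\Lambda,\ell}:=3^{-n}\sum_{w\in\Lambda}\omega^{-\ell(w)}D(w),
 \qquad\ell:\Lambda\to\FF\text{ linear},
\]
are the rank-one projections onto its joint eigenvectors. These
eigenvectors are the \emph{stabilizer vectors}. Define
\(\widetilde P_{\Lambda,\ell}\) in the same way from the complex
conjugates \(\widetilde D(u,v):=D(u,-v)\).

Index the coordinates of \(\FF^n\) by
\(\iota=(\alpha,i)\in[d]\times[m]\), with unit vectors
\(\mathbf e_\iota\). Define isometries \(Q:\CC^d\to H\) and
\(\Gamma:H\to H^{\otimes3}\) by
\[
 Q\ket\alpha:=m^{-1/2}\sum_{i=1}^m\ket{\mathbf e_{\alpha,i}},
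 \qquad
 \Gamma\ket z:=3^{-n/2}\sum_{t\in\FF^n}\ket{t,\,t+z,\,t-z},
\]
and put \(V:=\Gamma Q\). The map \(\Gamma\) is the code
of~\cite{CGL99} on each qutrit. On basis vectors one checks
\begin{equation}
 \label{eq:code}
 \widetilde D(w)^{\otimes3}\,\Gamma=\Gamma,
 \qquad
 \bigl(\one\otimes\widetilde D(w)\otimes\widetilde D(-w)\bigr)\Gamma
 =\Gamma D(w).
\end{equation}
Indeed, the first operator shifts \(t\) by \(u\) with phase exponent
\(-v\cdot(3t+6u)=0\). The second shifts \(z\) by \(u\) with phase
exponent \(-2v\cdot(z+2u)=v\cdot(z+2u)\).

Each of the three observers holds one copy of \(H\). A setting of
observer \(s\) is a Lagrangian \(\Lambda_s\), and an outcome is a linear
functional \(b_s\) on it. An operator \(E\geq0\) on \(\CC^d\) gives the
box
\[
 q_E(b|\Lambda_1,\Lambda_2,\Lambda_3):=
 \Tr\bigl[VEV^\dagger\,
 \widetilde P_{\Lambda_1,b_1}\otimes
 \widetilde P_{\Lambda_2,b_2}\otimes
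 \widetilde P_{\Lambda_3,b_3}\bigr]
\]
of mass \(\Tr E\). A box is \emph{supported} if it vanishes wherever
\(q_{\one}\) vanishes. The supported boxes form a cone containing every
\(q_E\).

\begin{theorem}[Decoding]
\label{thm:gleason}
There is a linear map \(\Dec\) from supported boxes to Hermitian
operators on \(\CC^d\) such that
\[
 \Dec(q_E)=E,
 \qquad
 \Tr\Dec(q)=|q|,
 \qquad
 \Dec(q)\geq-\frac4m\,|q|\,\one .
\]
\end{theorem}

The proof occupies the rest of this section.

\subsection{No-signalling gives an operator}

For a box \(q\) and a Lagrangian \(\Lambda\), let \(q_\Lambda(\ell)\)
be the sum of \(q(b|\Lambda,\Lambda,\Lambda)\) over all \(b\) with
\(b_2-b_3=\ell\).

\begin{lemma}[Noncontextuality]
\label{lem:noncontextual}
For every supported box \(q\) there is a unique Hermitian operator
\(Y(q)\) on \(H\) with
\[
 \Tr[Y(q)P_{\Lambda,\ell}]=q_\Lambda(\ell)
 \qquad\text{for all }\Lambda,\ell.
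\]
It is linear in \(q\), has trace \(|q|\), and satisfies
\(Y(q_E)=QEQ^\dagger\). For every stabilizer vector \(\psi\),
\begin{equation}
 \label{eq:stab}
 \bra\psi Y(q)\ket\psi\geq0,
 \qquad\text{with equality if }Q^\dagger\psi=0 .
\end{equation}
\end{lemma}

\begin{proof}
Fix \(w\), and consider triples \(y\) of Lagrangians that all contain
\(w\). By the first identity of \eqref{eq:code}, \(q_{\one}(b|y)\)
vanishes unless \(b_1(w)+b_2(w)+b_3(w)=0\). So does \(q(b|y)\). In
\(\FF\) this relation implies
\[
 b_2(w)-b_3(w)=b_3(w)-b_1(w)=b_1(w)-b_2(w).
\]
Consider
\[
 \chi(w):=\sum_bq(b|y)\,\omega^{b_2(w)-b_3(w)}.
\]
For each \(s\), the exponent can be written without \(b_s\). By
no-signalling, \(\chi(w)\) is then unchanged when \(\Lambda_s\) is
replaced by another Lagrangian containing \(w\). Hence it does not
depend on \(y\). In particular
\(\chi(w)=\sum_\ell q_\Lambda(\ell)\omega^{\ell(w)}\) whenever
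\(w\in\Lambda\).

By Fourier inversion on each \(\Lambda\), the required identities are
equivalent to \(\Tr[YD(w)]=\chi(w)\) for all \(w\). Their unique
solution is \(Y(q)=3^{-n}\sum_w\chi(w)D(w)^\dagger\). It is Hermitian
because \(\chi(-w)=\overline{\chi(w)}\), and its trace is
\(\chi(0)=|q|\). For \(q=q_E\), the second identity of \eqref{eq:code}
gives \(\chi(w)=\Tr[QEQ^\dagger D(w)]\), so \(Y(q_E)=QEQ^\dagger\).

Finally, let \(\psi\) span the range of \(P_{\Lambda,\ell}\). The
inequality in \eqref{eq:stab} says \(q_\Lambda(\ell)\geq0\). If
\(Q^\dagger\psi=0\), then \((q_{\one})_\Lambda(\ell)=0\), and so
\(q_\Lambda(\ell)=0\) because \(q\) is supported.
\end{proof}

\subsection{Random phases give positivity}

An operator that is nonnegative on stabilizer vectors can be far from
positive. The remedy is that the range of \(Q\) involves only the basis
vectors \(\ket{\mathbf e_\iota}\), on which a quadratic phase can be
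prescribed freely. Fix a supported box \(q\) and put \(Y:=Y(q)\). Each
\(\ket z\) is a stabilizer vector, for the Lagrangian \(\{(0,v)\}\). So
by \eqref{eq:stab} the diagonal of \(Y\) is nonnegative and vanishes
outside the \(\mathbf e_\iota\).

For \(\xi\in\{1,\omega,\omega^2\}^n\) put
\(\ket\xi:=\sum_\iota\xi_\iota\ket{\mathbf e_\iota}\).

\begin{lemma}[Phase vectors]
\label{lem:phases}
For every such \(\xi\) we have \(\bra\xi Y\ket\xi\geq0\), with equality
if \(Q^\dagger\ket\xi=0\).
\end{lemma}

\begin{proof}
A polynomial \(\varphi\) on \(\FF^n\) of degree at most two with no
constant term has the form \(\varphi(z)=2z\cdot Mz+g\cdot z\), with
\(M\) symmetric. Put
\(\ket{\psi_\varphi}:=\sum_z\omega^{\varphi(z)}\ket z\). Since
\(\varphi(z+u)=\varphi(z)+Mu\cdot(z+2u)+g\cdot u\), we have
\(D(u,Mu)\psi_\varphi=\omega^{-g\cdot u}\psi_\varphi\). Thus
\(\psi_\varphi\) is a stabilizer vector for the Lagrangian
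\(\{(u,Mu)\}\).

Write \(\xi_\iota=\omega^{c_\iota}\), order the coordinates
arbitrarily, and take
\[
 \varphi(z):=\sum_\iota(c_\iota+\gamma)z_\iota
 +\sum_\iota\beta_\iota(z_\iota^2-z_\iota)
 +\sum_{\iota<\iota'}\beta_{\iota\iota'}z_\iota z_{\iota'},
\]
where \(\gamma\) and all the \(\beta\)'s are independent and uniform in
\(\FF\). The expectation of \(\omega^{\varphi(z')-\varphi(z)}\)
vanishes unless \(z\) and \(z'\) agree on \(\sum_\iota z_\iota\), on
every \(z_\iota^2-z_\iota\), and on every product
\(z_\iota z_{\iota'}\) with \(\iota\ne\iota'\).

Suppose they agree on all of these. The value \(z_\iota^2-z_\iota\) is
nonzero exactly when \(z_\iota=2\), so \(z\) and \(z'\) have their
entries \(2\) in the same places. If there is such a place, the
products with that coordinate give \(z=z'\). Otherwise both vectors
have entries in \(\{0,1\}\). If one of them has at least two nonzero
entries, the products again give \(z=z'\). In the remaining case, the
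coordinate sum shows that both are zero or both are unit vectors.

So the only surviving off-diagonal pairs are pairs of unit vectors.
Since the diagonal of \(Y\) also vanishes outside the unit vectors,
\[
 \EE\,\bra{\psi_\varphi}Y\ket{\psi_\varphi}=\bra\xi Y\ket\xi .
\]
Also \(Q^\dagger\psi_\varphi=\omega^\gamma Q^\dagger\ket\xi\) for every
choice of the coefficients. Both claims now follow from
\eqref{eq:stab}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gleason}]
Set \(\Dec(q):=Q^\dagger Y(q)Q\). By Lemma~\ref{lem:noncontextual} it
is linear and \(\Dec(q_E)=E\).

For the trace, choose \(\xi\) uniformly among the vectors in which each
block \((\xi_{\alpha,i})_{i\in[m]}\) contains each cube root of unity
\(m/3\) times. Then \(Q^\dagger\ket\xi=0\), so
\(\bra\xi Y\ket\xi=0\). The expectation of
\(\xi_\iota\overline{\xi_{\iota'}}\) is \(1\) for \(\iota=\iota'\), is
\(-1/(m-1)\) for distinct indices in one block, and is \(0\) across
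blocks. That is,
\[
 \EE\,\ket\xi\bra\xi=\frac m{m-1}
 \Bigl(\sum_\iota\ket{\mathbf e_\iota}\bra{\mathbf e_\iota}
 -QQ^\dagger\Bigr).
\]
Hence
\(\Tr\Dec(q)=\sum_\iota\bra{\mathbf e_\iota}Y\ket{\mathbf e_\iota}
=\Tr Y=|q|\).

For the lower bound, let \(\phi\in\CC^d\) be a unit vector. The triangle
with vertices \(1,\omega,\omega^2\) contains the disc of radius \(1/2\)
about zero. So we can choose the \(\xi_{\alpha,i}\) independently with
mean \(\phi_\alpha/2\). Then \(\EE\ket\xi=\tfrac{\sqrt m}2\,Q\phi\), and
Lemma~\ref{lem:phases} gives
\[
 0\leq\EE\bra\xi Y\ket\xi
 =\frac m4\bra\phi\Dec(q)\ket\phi
 +\sum_{\alpha,i}\Bigl(1-\frac{|\phi_\alpha|^2}4\Bigr)
 \bra{\mathbf e_{\alpha,i}}Y\ket{\mathbf e_{\alpha,i}}
 \leq\frac m4\bra\phi\Dec(q)\ket\phi+|q|.
 \qedhere
\]
\end{proof}

\section{The Certification Theorem}
\label{sec:main}

\begin{definition}[The experiments]
\label{def:experiment}
Let \(m\) be a positive multiple of \(3\). In the experiment
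\(\mathcal E_m\), each laboratory has the ancilla and the three settings
of Section~\ref{sec:readout}. Three observers have the measurements of
Section~\ref{sec:gleason}, with \(d:=\dim A\). The shared state is
\[
 d^{-1/2}\sum_{\alpha=1}^d\ket\alpha\otimes V\ket\alpha
 \ \in A\otimes H^{\otimes3}.
\]
Write \(p_{W,m}\) for the table of \(\mathcal E_m\) on \(W\).
\end{definition}

The experiment depends only on \(m\) and the dimensions of the spaces
\(I_k\) and \(O_k\). The laboratories' part of it does not depend on
\(m\). By \eqref{eq:born},
\begin{equation}
 \label{eq:table}
 p_{W,m}(a|x)=d^{-1}q_{E_W(a|x)} .
\end{equation}

\begin{theorem}[Certification]
\label{thm:main}
For every process \(W\) and every schedule \(G\),
\[
 \OF_G(W)\leq\OF_G(p_{W,m})\quad\text{for all }m,
 \qquad
 \lim_{m\to\infty}\OF_G(p_{W,m})=\OF_G(W).
\]
More generally, if processes \(W_i\) converge to \(W\) and
\(m_i\to\infty\), then
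\(\limsup_i\OF_G(p_{W_i,m_i})\leq\OF_G(W)\).
\end{theorem}

\begin{proof}
The first inequality is Proposition~\ref{prop:sound}, so it suffices to
prove the last assertion. For a supported box put
\[
 \Dec_+(q):=d\Bigl(\Dec(q)+\frac4m|q|\,\one\Bigr).
\]
By Theorem~\ref{thm:gleason}, this map is linear, its values are
positive semidefinite, and \(d^{-1}\Tr\Dec_+(q)=(1+4d/m)|q|\).

Fix \(i\), and write \(m:=m_i\) and \(p:=p_{W_i,m}\). Let \(f\) be a
\(G\)-model of weight \(\lambda_i:=\OF_G(p)\) with \(\tot f\leq p\). By
Lemma~\ref{lem:domination} and \eqref{eq:table}, every box of \(f\) is
dominated by \(\sum_ap(a|x)=d^{-1}q_{\one}\), and so is supported. The
boxes \(p(a|x)-\tot f(a|x)\) are supported for the same reason.

Define \(F^{(i)}_e:=\Dec_+(f_e)\). Conditions (F1) and (F2) are linear,
so \(F^{(i)}\) is an operator \(G\)-model. Its weight is
\((1+4d/m)\lambda_i\). Applying \(\Dec_+\) to \(p(a|x)-\tot f(a|x)\)
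gives
\begin{equation}
 \label{eq:approx}
 \tot F^{(i)}(a|x)\leq\Dec_+\bigl(p(a|x)\bigr)
 \leq E_{W_i}(a|x)+\frac{4d}{m_i}\,\one .
\end{equation}

The families \(F^{(i)}\) all lie in one finite-dimensional space,
because \(A\), \(G\), and the laboratories' settings and outcomes do
not depend on \(i\). They are bounded, because their members are
positive and every box of \(f\) has mass at most one. Pass to a
subsequence along which \(\lambda_i\) tends to
\(\lambda:=\limsup_i\lambda_i\) and \(F^{(i)}\) converges. The limit
\(F\) is an operator \(G\)-model of weight \(\lambda\), and
\eqref{eq:approx} gives \(\tot F\leq E_W\). By
Proposition~\ref{prop:operator}, \(\OF_G(W)\geq\lambda\).
\end{proof}

\begin{corollary}[Every nonseparable process is certifiable]
\label{cor:separable}
A \(G\)-process satisfies every \(G\)-inequality in every experiment.
Any other process violates a \(G\)-inequality in \(\mathcal E_m\) for
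all sufficiently large \(m\). In particular:
\begin{enumerate}[label=\textup{(\roman*)}]
\item a process is causally nonseparable if and only if it violates a
\(\Tree\)-inequality in some experiment with three observers;
\item a process fails to be a QC-QC if and only if it violates a
\(\Cube\)-inequality in some experiment with three observers.
\end{enumerate}
\end{corollary}

\begin{proof}
The first claim is Proposition~\ref{prop:sound}. If \(\OF_G(W)<1\), then
\(\OF_G(p_{W,m})<1\) for all large \(m\). The table then lies outside
the polytope of totals of weight-one models, and a hyperplane strictly
separates the two.
\end{proof}

The inequality in (i) is valid for every table obeying assumptions (a)
and (b) of Section~\ref{sec:flows}, whatever the devices do. The
violation is strict, so it survives any sufficiently small error in the
state, the measurements, or the process. The impossible events used in
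the proof thus need not be exactly impossible in practice.

\begin{corollary}[One experiment for each resolution]
Fix the dimensions, a schedule \(G\), and \(\epsilon>0\). For all
sufficiently large \(m\), every process at trace distance at least
\(\epsilon\) from the set of \(G\)-processes violates a
\(G\)-inequality in \(\mathcal E_m\).
\end{corollary}

\begin{proof}
Otherwise there are \(m_i\to\infty\) and processes \(W_i\) at distance
at least \(\epsilon\) with \(\OF_G(p_{W_i,m_i})=1\). A subsequence of
the \(W_i\) converges to a process \(W\), still at distance at least
\(\epsilon\). Theorem~\ref{thm:main} gives \(\OF_G(W)=1\), a
contradiction.
\end{proof}

\section{Unitary Higher-Order Processes}
\label{sec:unitary}

A unitary process is the Choi operator of a unitary from the outputs of
the laboratories to their inputs, with the global past and future
counted as laboratories. It has rank one. For such processes the
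ordered fraction takes only its extreme values. That a causally
separable unitary process has a fixed order is known~\cite{BLO21}; we
include the short argument for our schedules.

\begin{theorem}[Dichotomy]
\label{thm:dichotomy}
Let \(W\) be a process of rank one. If \(W\) is not a \(G\)-process,
then \(\OF_G(p_{W,m})\to0\). If \(G\) is a tree, then \(W\) is a
\(G\)-process exactly when it is a comb in the order given by some
branch of \(G\).
\end{theorem}

\begin{proof}
Let \(X\) be a circuit of weight \(\lambda>0\) with \(\tot X\leq W\).
Since \(W\) has rank one, \(\tot X\) is a multiple of \(W\), and traces
give \(\tot X=\lambda W\). Dividing by \(\lambda\) shows that \(W\) is a
\(G\)-process. Hence \(\OF_G(W)\in\{0,1\}\), and
Theorem~\ref{thm:main} gives the first claim.

Let \(G\) be a tree and \(\tot X=W\). Each final edge has
\(X_e\otimes\one=c_eW\) with \(c_e\geq0\). For a general edge, let
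\(c_e\) be the sum of these numbers over the branches through it.
Induction from the leaves, using \eqref{eq:circuit}, gives
\[
 X_e\otimes\one_{O_{k_e}}
 =\frac{c_e}{\dim O_{[N]\setminus K_e}}\Tr_{L_{[N]\setminus K_e}}W .
\]
Choose a branch whose final edge has \(c_e>0\). Along it every \(c_e\)
is positive, and the formula shows that the operators \(X_e/c_e\)
satisfy \eqref{eq:circuit} for that path, with total \(W\). Conversely,
a circuit on one branch extends by zero to \(G\).
\end{proof}

So the statistics sort unitary processes into three classes:
\[
 \lim_{m\to\infty}
 \bigl(\OF_{\Tree}(p_{W,m}),\ \OF_{\Cube}(p_{W,m})\bigr)=
 \begin{cases}
 (1,1)&\text{if \(W\) has a fixed order,}\\
 (0,1)&\text{if \(W\) is a QC-QC with no fixed order,}\\
 (0,0)&\text{if \(W\) is not a QC-QC.}
 \end{cases}
\]

The theorem is not confined to second-order types. A morphism \(h\) of
the calculus \(\QC\) of~\cite{AJ26} has a boundary matrix
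\[
 \mathbf M(h)=\sum_{j,i,g}c_{ji,g}\,\ket j\bra i\otimes\tau_g ,
\]
where \(i\) and \(j\) are joint basis labels of the incoming and
outgoing qudits and each \(\tau_g\) is a permutation matrix on ports.
The main theorem of~\cite{AJ26} states that \(h\) is essentially
unitary, meaning that \(\mathbf M(h)\) is unitary. Every \(\tau_g\) and
its inverse fix the uniform port vector. Restricting to that vector
shows that
\[
 U_h:=\sum_{j,i}\Bigl(\sum_gc_{ji,g}\Bigr)\ket j\bra i
\]
is unitary. Attach a laboratory with trivial input to each incoming
qudit, and one with trivial output to each outgoing qudit. The Choi
operator \(W_h\) of \(U_h\) is then a process of rank one, since
\(U_h\) preserves traces.

\begin{corollary}[Essentially unitary morphisms]
\label{cor:EU}
Let \(h\) be an essentially unitary morphism of any type, and let \(G\)
be the tree of prefixes of any nonempty set of orders on its boundary
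ports. Either \(W_h\) is a comb in one of these orders, or
\(\OF_G(p_{W_h,m})\to0\).
\end{corollary}

For example, take the switch of~\cite{AJ26} with a payload qudit \(D\)
of dimension at least two. Each of its two arguments has type
\(D^*\parr D\), and contributes a call port and a return port. Permit
every order in which each call precedes its own return. For a suitable
value of the selector, either return signals to the other call. A comb
would therefore have to place each return before the other call, which
no permitted order does. The ordered fraction tends to zero, in
agreement with the result of~\cite{LO24} for the switch.

The argument shows that fixed order, classical control, and quantum
control each have an exact description in terms of observed
probabilities, once three observers are spacelike separated from the
laboratories and from each other. Some observer is necessary, since
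the switch satisfies all causal inequalities. We do not know whether
one or two always suffice. The experiments constructed here are large,
and the compactness step gives no rate of convergence; finding small
inequalities for particular processes remains open.

\end{document}
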